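# A critical waiting time in the one-spin facilitated Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how the one-spin facilitated Ising model ages after a quench between two low temperatures. On the time scale $t_c=e^{\beta}$ the spin autocorrelation converges, in every dimension and uniformly in the waiting time, to an analytic function. On a longer scale $t_{eq}$ we obtain the energy in dimension $D\ge2$, and its two-time covariance and linear response in $D\ge3$, in closed form. The response changes sign at a critical waiting time, equal to $t_{eq}\ln2$ for a deep quench. At that time the fluctuation-dissipation ratio passes through zero on its way from $-3$ to $1$.

## I. Introduction

A rapidly cooled glass stays out of equilibrium, and its response depends on its age. Kinetically constrained models reproduce this behavior with a trivial energy function [3]. The simplest is the one-spin facilitated model (1SFM) of Fredrickson and Andersen [2].

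Follana and Ritort [1] closed the equations for two staggered observables of the 1SFM, which revealed the time $t_c=e^{\beta}$. From simulations they argued that $t_c$ is a critical time. Before it the autocorrelation follows the empirical law $e^{-t/2t_c}$, and after it relaxation is slow and aging appears. They also observed a negative response to a change of temperature.

The most complete later theory is that of Mayer, Léonard, Berthier, Garrahan and Sollich [4–6]. They replace the model by an effective process of coalescing defects and neglect branching, which confines them to times well before equilibration. In $D=1$ they solve this process. For $D>2$ a tree-level field theory predicts a fluctuation-dissipation ratio $X=-3$ for the energy. Rigorous work has concerned other questions, such as the order of the spectral gap [8] and long-time behavior at fixed temperature [9,10]. We know of no earlier proof of the prediction $X=-3$.

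Here we treat the lattice model itself, with branching, after a quench between two low temperatures. We prove the following.

1. The law $e^{-t/2t_c}$ is the initial part of a smooth scaling function, which has no singularity at $t_c$.
2. The energy, its covariance and its response have explicit limits throughout the passage from aging to equilibrium. For deep quenches and early times these reduce to the energy predictions of [4].
3. There is a sharp critical waiting time, much longer than $t_c$, at which the negative response disappears.

We use three known ideas. The first is the mapping to particles created and destroyed in pairs [11,7]. The second is that a non-expanding coupling preserves Lipschitz bounds on the logarithm of a density [12]. The third is Lanford's iteration of a hierarchy; related low-density limits are known for reacting Brownian particles [13].

Section II defines the observables. Section III gives exact relations and treats the scale $t_c$. Section IV treats the slow regime. Two longer proofs follow the conclusions, in the Appendix.

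## II. The model and its observables

Each site of $\mathbb Z^D$ carries a spin $\sigma_x\in\{0,1\}$. The energy is, up to a constant, the number of defects $n_x=1-\sigma_x$. Put $\lambda=e^{-\beta}$. As in [1], site $x$ flips at rate

$$\big(\lambda(1-n_x)+n_x\big)\,\frac1{2D}\sum_{y\sim x}n_y .\tag{1}$$

In equilibrium the defects are independent, with density $c=\lambda/(1+\lambda)$. We start from equilibrium at $\beta_0=\beta-\ln r$. The depth $r\ge1$ of the quench is arbitrary but fixed, and $\beta\to\infty$. The case $r=1$ is the stationary process.

Let $\rho(t)=\mathbb E\,n_0(t)$, and let $\rho^\Delta(t)$ be the density when $\beta$ is changed to $\beta+\Delta$ at time $t_w\le t$. We study

$$C_E(t_w,t)=\frac{\mathrm{Cov}(n_0(t_w),n_0(t))}{\rho(t_w)(1-\rho(t_w))},\qquad C_{tot}(t_w,t)=\sum_x\mathrm{Cov}(n_x(t_w),n_0(t)),$$

$$IRF_\Delta(t_w,t)=\frac{\rho(t)-\rho^\Delta(t)}{\Delta},\qquad IRF=\lim_{\Delta\to0}IRF_\Delta .$$

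The autocorrelation $C_E$ and the integrated response $IRF_\Delta$ are those measured in [1].

All theorems refer to the infinite lattice, but we compute on a torus of $V=L^D$ sites. The estimates of Section III are uniform in large $L$. In Section IV times are $O(\beta\lambda^{-2})$, and we take $L=\lceil\lambda^{-3}\rceil$.

This choice changes the observables by less than any power of $\lambda$. Indeed, build the dynamics from Poisson clocks and count chains of rings. For $d\ge C(1+t)$, the spin $n_0(t)$ depends on anything beyond distance $d$ with probability at most $e^{-d}$. This also covers $IRF$, which is the covariance of $n_0(t)$ with the number of rings of the rate-$\lambda$ clocks in $[t_w,t]$.

Constants $C,K$ may depend on $D$, $r$, $\Delta$ and, in Section IV, on the range of rescaled times. Constants $C_k$ and the $O(\cdot)$ terms may also depend on the sizes of the sets involved.

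## III. Fast processes in any dimension

### A. Exact relations

Define

$$u_x=\frac{2n_x}{c}-1,\quad \theta=\frac{\lambda t}{4D},\quad g=2+\frac4\lambda,\quad \alpha=\sqrt{1+\lambda},\quad \delta=\frac{\alpha-1}{\alpha+1}\sim\frac\lambda4 .$$

The generator is a sum over edges. In the time $\theta$, the edge $\{x,y\}$ acts by

$$u_x\mapsto(1-u_x)(1+u_y),\qquad u_xu_y\mapsto g(1-u_xu_y).$$

Write $u_A=\prod_{x\in A}u_x$ and $f(\theta,A)=\mathbb E\,u_A$. Then

$$\partial_\theta f=\mathcal Lf,\qquad \mathcal L=\mathcal E+g\mathcal R+\mathcal B.\tag{2}$$

Here $\mathcal E$ moves each point of $A$ to each empty neighbor at rate one, and

$$\mathcal Rf(A)=\sum_{\text{edges }\{x,y\}\subset A}[f(A-x-y)-f(A)],\qquad \mathcal Bf(A)=\sum_{\substack{x\in A,\ y\notin A\\ y\sim x}}[f(A-x)-f(A+y)].$$

We also use the *double flip process* $\xi$ [11,7]. Its sites hold $\xi_x\in\{0,1\}$ particles. Both ends of an edge flip together, at rate $\delta$, $1$ or $1/\delta$ when the edge holds 0, 1 or 2 particles. The product measure $\pi$ with odds $\delta$ is reversible. We write $P_\theta$ for the semigroup, $S_x=1-2\xi_x$, and $G^x$ for the function $G$ evaluated after flipping $\xi_x$.

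Let $G\mapsto\hat G$ replace each $\sigma_x$ by $S_x/\alpha$ in the multilinear expansion of $G$. This map intertwines the two generators. Indeed, the generators of one edge annihilate $\sigma_x\sigma_y$ and $S_xS_y$, and they send

$$\sigma_x\mapsto\tfrac2\lambda(1-\alpha^2\sigma_x)(1-\sigma_y),\qquad S_x/\alpha\mapsto\tfrac2\lambda(1-\alpha S_x)(1-S_y/\alpha).$$

Start $\xi$ from the product measure with $\mathbb ES_x=\alpha/(1+r\lambda)$. Then $\mathbb E\,G(\sigma_\theta)=\mathbb E\,\hat G(\xi_\theta)$ at all times. Direct substitution gives

$$\hat u_x=\delta^{S_x},\qquad \hat n_x=1-S_x/\alpha,\qquad \widehat{n_xG}=\tfrac12\hat n_x(\hat G+\hat G^x).\tag{3}$$

### B. A bound valid at all times

We build $\xi$ from labelled walkers. Each carries an independent random walk with rate $1-\delta$ per edge. It also carries one Poisson clock for each direction, of rate $g'/2$, where $g'=(1-\delta)^2/\delta$. Pairs of walkers are born on the two ends of each edge at rate $\delta$.

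Two living walkers die when one arrives, by a jump or a birth, at the site of the other. They also die when they are neighbors and a clock of one rings towards the other. The living walkers form a double flip process, because $\delta+(1-\delta)=1$ and $\delta+2(1-\delta)+g'=1/\delta$.

**Lemma 1.** *Adding one walker changes the configuration in at most one site at every later time.*

*Proof.* Call a label discrepant if it is alive in exactly one of the two runs. The insertion creates one discrepant label. In each later event a walker $i$ acts on one site, and there is at most one living partner there in each run.

If $i$ is discrepant, only one run can change. Then $i$ ceases to be discrepant, and at most its partner becomes so. If $i$ is alive in both runs with the same partner, or with none, the discrepant labels are unchanged. If $i$ is alive in both and the partners differ, each existing partner is discrepant and ceases to be so, while only $i$ can become discrepant. So the number of discrepant labels never grows. ∎

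**Lemma 2.** *Let $\nu_\theta$ be the law of $\xi_\theta$. For all $\theta$, all $\xi$ and all empty sites $x$,*

$$\delta/K\le\nu_\theta(\xi+x)/\nu_\theta(\xi)\le K\delta.\tag{4}$$

*Consequently, for every set $A$ and every $F\ge0$,*

$$\mathbb P(A\subset\xi_\theta)\le(K\delta)^{|A|},\qquad 0<f(\theta,A)\le(K+1)^{|A|},\qquad \mathbb EF^x\le(K/\delta)\,\mathbb EF.\tag{5}$$

*The same holds after a cooling step $\Delta>0$.*

*Proof.* The initial odds are asymptotic to $(2r-1)\delta$, so $\eta_0=\nu_0/\pi$ satisfies $\eta_0^x\le K\eta_0$ for all $x$. By reversibility $\nu_\theta/\pi=P_\theta\eta_0$. Lemma 1 gives $(P_\theta\eta_0)^x\le KP_\theta\eta_0$, which is (4). Successive conditioning and (3) give (5).

At a cooling step $\alpha$ decreases to some $\alpha'$, and $\mathbb E\prod_{x\in A}S_x$ is multiplied by $(\alpha'/\alpha)^{|A|}$. This amounts to flipping all sites independently with probability $O(\delta)$. Flips away from $x$ preserve (4) at $x$, and the flip at $x$ changes $K$ by a bounded factor. ∎

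### C. Short-time evolution

Several quantities below solve (2) with a source:

$$\partial_\theta\varphi=\mathcal L\varphi+j.\tag{6}$$

The sets $A$ lie in one torus, or in a disjoint union of two tori. Call $A$ *independent* if it contains no edge. We always require

$$|j(\theta,A)|\le C_{|A|}\ \text{ for all }A,\qquad |j(\theta,A)|\le C_{|A|}(\delta+e^{-g\theta/2})\ \text{ for independent }A.\tag{7}$$

Let $\|\varphi\|_k$ be the supremum of $|\varphi|$ over $|A|\le k$ and over the times considered.

The operator $\mathcal E+g\mathcal R$ generates a Markov process $A_\theta$, with semigroup $Q_\theta$. Its points follow independent walks with rate one per edge, whose kernel we call $p_\theta$. Two points disappear when one jumps onto the other, and also at rate $g-2$ while they are adjacent. The mean total time spent in non-independent sets is at most $|A_0|/g$.

**Lemma 3.** *For $|A|\le k$ and $H\ge0$,*

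$$|\mathcal R\varphi(\theta,A)|\le C_k(1+\|\varphi\|_{k+1})(\delta+e^{-g\theta/2}),\tag{8}$$

$$|\varphi(\theta+H,A)-Q_H\varphi(\theta,\cdot)(A)|\le C_k(1+\|\varphi\|_{k+2})\,\delta(1+H).\tag{9}$$

*Proof.* The chain generated by $\mathcal R$ has not yet reached an independent set at time $z$ with probability at most $C_ke^{-z/2}$. Any function $\mathcal RF$ vanishes on independent sets. Hence $e^{z\mathcal R}\mathcal R$ has supremum norm at most $C_ke^{-z/2}$ on sets of size at most $k$. Write Duhamel's formula for (6) with the semigroup $e^{g\theta\mathcal R}$ and apply $\mathcal R$. This gives (8).

For independent $A$, with outer boundary $\partial A$,

$$\mathcal B\varphi(A)=\sum_{y\in\partial A}\mathcal R\varphi(A+y).\tag{10}$$

Now write Duhamel's formula with $Q$. On independent sets $\mathcal B\varphi+j$ is bounded by (7), (8) and (10). The other sets are occupied for a mean time $O(\delta)$. This gives (9). ∎

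### D. The autocorrelation

**Theorem 1.** *In every dimension $D\ge1$, for all $t_w\ge0$ and $t\ge0$,*

$$\Big|C_E(t_w,t_w+t)-e^{-t/2t_c}\,I_0\Big(\frac{t}{2Dt_c}\Big)^{D}\Big|\le Ce^{-\beta/5},$$

*where $I_0$ is the modified Bessel function.*

*Proof.* Count $\theta$ from $t_w$. The stated function is $p_\theta(0)$. The quantity $\varphi(\theta,A)=\mathbb E[n_0(0)u_A(\theta)]$ solves (2). By (3) it equals $\frac12\mathbb E[\hat n_0(F+F^0)]$, with $F=P_\theta\hat u_A\ge0$. Since $\hat n_0\le2\xi_0+C\delta$, (4) gives $0\le\varphi\le C\,\mathbb EF=Cf$. So (9) applies and yields

$$\mathbb E[n_0(0)n_0(\theta+H)]=\mathbb E\Big[n_0(0)\sum_yp_H(y)n_y(\theta)\Big]+O(\delta^2(1+H)).\tag{11}$$

By (5), at all times $c/2\le\rho\le C\delta$, and $\mathbb E\,n_xn_y\le C\delta^2$ for $x\ne y$.

If the elapsed time is at most $\delta^{-4/5}$, use (11) with $\theta=0$. This gives $C_E=p_H(0)+O(\delta^{1/5})$.

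Otherwise take $H=\delta^{-4/5}$. By the Cauchy–Schwarz inequality the first term on the right of (11) is at most $C\delta^{1/2}(\delta^2+\delta p_{2H}(0))^{1/2}\le C\delta^{6/5}$. Both $C_E$ and the return probability are then $O(\delta^{1/5})$. ∎

Since $I_0(z)=1+O(z^2)$, this explains the decay time $2t_c$ found numerically in [1]. The Bessel form was derived for the effective one-dimensional process in [5,6].

## IV. Slow processes

### A. The kinetic limit

Let $\Pi_D$ be the return probability of simple random walk. Put $\gamma=2D(1-\Pi_D)/\Pi_D$ for $D\ge3$, and $\gamma=4\pi/\beta$ for $D=2$. The slow time is $s=\gamma\lambda\theta=t/t_{eq}$, where

$$t_{eq}=\frac{2\Pi_D}{1-\Pi_D}\,e^{2\beta}\quad(D\ge3),\qquad t_{eq}=\frac{2\beta}{\pi}\,e^{2\beta}\quad(D=2).\tag{12}$$

Fix any range $0\le s\le s_{\max}$. A limit *at $s$* is taken as $\beta\to\infty$ along arbitrary times with $\gamma\lambda\theta\to s$. It is uniform over the stated sets of each fixed size.

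A set is *sparse* if its points are at least $\ell=\delta^{-1/2}\beta^{-4}$ apart. It is *very sparse* if they are at least $\ell'=\delta^{-1/2}\beta^{-1}$ apart. Points in different tori are infinitely far apart.

A family of sets is *typical* if $A_\theta$ spends mean time $o(1/\delta)$ outside it in our time range, uniformly over initial sets of bounded size. Since $p_\theta\le C\theta^{-D/2}$, the very sparse sets are typical: the time outside is $O(\ell'^2\ln\beta)$.

**Proposition.** *Let $D\ge2$, and let $\varphi$ satisfy (6) and (7), with $j=0$ if $D=2$. Let $\Phi,J_1,J_2$ be continuous in $s$ and depend on $A$ only through its number of points in each torus. Suppose that*

$$\partial_s\Phi(A)=\tfrac12\sum_{x\in A}[\Phi(A-x)-\Phi(A+x')]+J_1(A)-J_2(A),\tag{13}$$

*where $x'$ is an extra point in the torus of $x$. Assume:*

*(a) For some $K$ and all $k$, $\limsup\|\varphi\|_k\le K^{k+1}$ and $\|\Phi\|_k\le K^{k+1}$.*

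*(b) $\varphi(0,A)\to\Phi(0,A)$ on sparse sets.*

*(c) At each $s>0$, on a typical family, $\dfrac{j(A)}{\gamma\lambda}\to J_1$ and $\dfrac1{4\gamma}\displaystyle\sum_{y\in\partial A}j(A+y)\to J_2$.*

*Then $\varphi\to\Phi$ on sparse sets at each $s>0$. If $j=0$, two more limits hold at each $s>0$.*

*(i) Let $A$ consist of connected clusters of at most three sites, at least $\ell'$ apart. Then $\varphi(A)$ tends to the value of $\Phi$ on a set with one point for each odd cluster.*

*(ii) For very sparse $A$ and $x\in A$,*

$$\frac g{2\gamma}\sum_{y\sim x}\mathcal R\varphi(A+y)\to\Phi(A-x)-\Phi(A+x').$$

The proof is in Appendix A.

### B. The energy

Put $a=1-1/r$ and

$$m(s)=\frac1{1-ae^{-s}},\qquad U=2m-1,\qquad \Gamma(s',s)=e^{s'-s}\,\frac{m(s)^2}{m(s')^2}.$$

Then $\dot m=m(1-m)$, $\dot U=(1-U^2)/2$ and $\partial_s\Gamma=-U(s)\Gamma$. From now on $t_w=s't_{eq}$ and $t=s\,t_{eq}$.

**Theorem 2.** *Let $D\ge2$. For every $s>0$, $\rho(t)/c\to m(s)$. For $\Delta>0$ and $0<s'<s$,*

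$$IRF_\Delta(t_w,t)/c\to\big(m(s)-m_\Delta(s)\big)/\Delta,$$

*where $\dot m_\Delta=e^{-\Delta}m_\Delta(e^{-\Delta}-m_\Delta)$ and $m_\Delta(s')=m(s')$.*

*Proof.* Apply the Proposition to $f$, with $\Phi=U^{|A|}$. Hypothesis (a) is Lemma 2, and (b) holds for the initial product measure. Since $\rho=\frac c2(1+f(\{0\}))$, the first claim follows.

After the step, $c$ is multiplied asymptotically by $e^{-\Delta}$, and $t_{eq}$ by $e^{2\Delta}$. The new $u_x$ is an affine function of the old one, with convergent coefficients. So the new initial correlations factorize on sparse sets in the limit, and Lemma 2 and the Proposition apply again. ∎

Statement (ii) with $A=\{0\}$, together with (10), also gives

$$t_{eq}\,\rho'(t)/c\to\dot m(s).\tag{14}$$

### C. Correlation and linear response

Let $v$ solve $\dot v=-2Uv+m(1+m)$ with $v(0)=r$. Explicitly,

$$v(s)=m^4e^{-2s}\big(e^{2s}-5ae^s+4a^2s+a^3e^{-s}+2a+3a^2-2a^3\big).\tag{15}$$

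**Theorem 3.** *Let $D\ge3$ and $0<s'\le s$. Then*

$$C_{tot}(t_w,t)/c\to v(s')\,\Gamma(s',s),\tag{16}$$

$$IRF(t_w,t)/c\to\chi(s',s)=m(s)^2e^{-s}\big[e^s-e^{s'}-2a(s-s')\big].\tag{17}$$

*Proof.* We apply the Proposition to three functions $w$, $\phi$ and $\psi$. Hypothesis (a) for each of them is proved in Appendix B. Below $k=|A|$ and $l=|B|$.

*Equal times.* With $\triangle$ denoting symmetric difference, define

$$w(\theta,A,B)=\frac c2\sum_z\big[f(A\triangle B_z)-f(A)f(B)\big],$$

where $B_z$ is the translate of $B$ by $z$. Regard $(A,B)$ as one subset of two tori. Then $w(0,A,B)=O(\delta)$, and $w$ solves (6) with

$$j(A,B)=\frac c2\sum_z\omega(A,B_z),\qquad \omega(A,B)=(\mathcal Lf)(A\triangle B)-(\mathcal L_A+\mathcal L_B)f(A\triangle B).$$

The subscript shows which set the operator acts on. Only edges that meet both sets contribute to $\omega$, so the sum over $z$ has $O(1)$ terms. Each term is $O(g)$. If $A$ and $B$ are independent, then $\omega=g(\mathcal Rf)(A\triangle B)+O(1)$. Thus (7) follows from (8).

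For (c), take the pairs for which $|x_1-x_2|$, $|y_1-y_2|$ and $|x_1-x_2-y_1+y_2|$ are all at least $2\ell'$, whenever $x_1\ne x_2$ lie in $A$ and $y_1\ne y_2$ lie in $B$. This family is typical, by the same bound on $p_\theta$. In it, a translate of $B$ touches $A$ in at most one place.

Write $f[Z]$ for $f$ on the set made of $Z$ and all the untouched points. If $x\in A$ is adjacent to $y\in B_z$, then

$$\omega=(g-2)\big(f[\emptyset]-f[x,y]\big).$$

If $x\in A\cap B_z$, then

$$\omega=-2\sum_{y\sim x}\big(f[x,y]-f[\emptyset]+f[x]-f[y]\big),$$

which tends to zero by (i). Applying (ii) to each of the $kl$ choices of touching points gives $J_1=kl\,U^{k+l-2}(1-U^2)$.

Next let $y\sim x\in A$. By (8), $j(A+y,B)$ equals, up to $O(\delta)$, a sum of $O(1)$ terms

$$-\tfrac{cg}2\big[f((A-x)\triangle B_z)-f((A+y)\triangle B_z)\big].$$

The two sets have the same number of odd clusters, so each term tends to zero by (i). The same holds with $A$ and $B$ exchanged. Hence $J_2=0$.

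Equation (13) is then solved by $\Phi=kl\,U^{k+l-2}W$, where

$$\dot W=-2UW+1-U^2,\qquad W(0)=0.$$

Substitution shows that $W=2(v-m)$.

*Two times.* Count $\theta$ from $t_w$, and put $\phi(\theta,A)=\sum_z\mathrm{Cov}(u_A(t),n_z(t_w))$. This solves (2). The identity $u_xn_x=(1-\frac c2)(1+u_x)$ gives

$$\phi(0,A)=w(A,\{0\})+(1-c)\sum_{x\in A}[f(A)+f(A-x)],\tag{18}$$

with the right side taken at $t_w$. On sparse sets this tends to $2v(s')\,kU(s')^{k-1}$. The corresponding solution of (13) is $2v(s')\Gamma(s',s)\,kU(s)^{k-1}$. Since $C_{tot}=\frac c2\phi(\{0\})$, we obtain (16).

*Response.* Replace $\lambda$ by $\lambda e^h$ from $t_w$ onwards. Let $f^h(\theta,A)$ be the correlations formed with the new value of $c$ and the new clock $\theta=\lambda e^h(t-t_w)/4D$. Put $\psi=\partial_hf^h$, at $h=0$ and fixed $\theta$. The chain rule gives

$$IRF=(1-c)\rho(t)+(t-t_w)\rho'(t)+\tfrac c2\psi(\theta,\{0\}).\tag{19}$$

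The function $\psi$ solves (6), with

$$\psi(0,A)=-(1-c)\sum_{x\in A}[f(A)+f(A-x)],\qquad j=-(g-2)\mathcal Rf.$$

This source vanishes on independent sets. It is bounded by (8), because $s'>0$. We have $J_1=0$, and (ii) gives $-J_2=\frac k2U^{k-1}(1-U^2)=2kU^{k-1}\dot m$. The solution of (13) is

$$\Phi=2kU(s)^{k-1}\big[(s-s')\dot m(s)-m(s')\Gamma(s',s)\big].$$

Inserting this and (14) in (19) gives the limit $m(s)-m(s')\Gamma+2(s-s')\dot m(s)$. Since $\dot m=-ae^{-s}m^2$, this is (17). ∎

For $r=1$ the limits are $e^{s'-s}$ and $1-e^{s'-s}$. So $t_{eq}$ is the equilibrium relaxation time of the energy, and the fluctuation-dissipation theorem holds, as it must.

### D. The critical waiting time

Differentiating (17) gives

$$-\partial_{s'}\chi=\Gamma(s',s)\,m(s')\,(2-m(s')).\tag{20}$$

Linearizing the equation for $m_\Delta$ gives the same kernel. Hence $\chi$ is also the response in $D=2$, provided $\Delta\downarrow0$ is taken after $\beta\to\infty$.

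The bracket in (17) is strictly convex in $s$ and tends to $+\infty$. It vanishes at $s=s'$, with slope $e^{s'}-2a$. This proves the following.

**Corollary.** *If $r\le2$, the limiting response is positive for all $t>t_w>0$. If $r>2$, put*

$$t^*=t_{eq}\ln(2-2/r).\tag{21}$$

*For $t_w\ge t^*$ the limiting response is positive for all $t>t_w$. For $t_w<t^*$ it is negative at first and changes sign exactly once.*

At $t^*$ the defect density is twice its equilibrium value. Heating speeds up coalescence in proportion to $\lambda$ and branching in proportion to $\lambda^2$, and the two effects balance at that density.

For $D\ge3$, define the fluctuation-dissipation ratio of the limiting functions by $-\partial_{s'}\chi=X\,\partial_{s'}(v\Gamma)$. Wherever the denominator is nonzero,

$$X=\frac{m(2-m)}{m(1+m)-(2m-1)v}\bigg|_{s'} .\tag{22}$$

It depends on the waiting time only.

Now let $r\to\infty$, so that $a=1$. As $s'\to0$, (15) gives $m\sim1/s'$ and $v\sim m/3$. As $s'\to\infty$, both tend to one. Therefore

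$$X(0^+)=-3,\qquad X(\ln2)=0,\qquad X(\infty)=1 .$$

There is no pole in between. To see this, put $y=v-m(1+m)/(2m-1)$, which is negative near $s'=0$. The fraction has derivative less than $\frac12$ with respect to $m$. So at a zero of $y$ we would have $\dot y\le-m(1+m)+\frac12m(m-1)<0$, and $y$ stays negative.

For $a=1$ and small $s',s$, the limits (16) and (17) become $C_{tot}\simeq\rho(t)\,t_w/3t$ and $IRF\simeq-\rho(t)(1-t_w/t)$. These are the tree-level predictions of [4].

## V. Conclusions

The time $t_c$ marks a smooth crossover at which defects begin to diffuse. For the quenches considered here, the spin autocorrelation does not age at leading order. Aging is carried by the total energy on the scale $t_{eq}$, and its response has the sharp critical waiting time (21). Formula (22) connects the predicted value $X=-3$ to equilibrium.

Some cases are not covered. The depth $r$ is arbitrary, but it is sent to infinity only after $\beta$. A direct quench from infinite temperature, as simulated in [1,4], needs a stronger bound than Lemma 2. In $D=2$ we have not obtained the covariance, nor exchanged the limits $\Delta\to0$ and $\beta\to\infty$. Finally, the proofs use the additive rates (1).

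## Appendix

### A. Proof of the Proposition

Put $H=\delta^{-1}\beta^{-4}$, and note that $\beta^{-4}=o(\gamma)$. By (a), every $\|\varphi\|_k$ is $O(1)$.

*Step 1. Random walk facts* (see [15]). The torus is much larger than the distance a walk travels in our time range, so the estimates for $\mathbb Z^D$ apply.

Two walks started at least $\ell$ apart become adjacent in that range with probability $o(1)$. The bound is $O(\ell^{2-D})$ for $D\ge3$, and $O(\ln\beta/\beta)$ for $D=2$.

Let $q(z)$ be the probability that the difference of two walks, started at $z$, avoids the unit vectors up to time $H$. Then

$$\sum_{|e|=1}\ \sum_{z\sim e,\ z\ne0}q(z)=\gamma(1+o(1)).\tag{A1}$$

Indeed, by symmetry the visits to the unit vectors form a renewal process. The left side is asymptotic to $(2D)^2$ times the probability of no renewal by time $H$. For $D\ge3$ this probability tends to the inverse of the mean number of visits, which is $2D\Pi_D/(1-\Pi_D)$. For $D=2$ the mean number of visits by time $H$ is asymptotic to $(4/\pi)\ln H\sim4\beta/\pi$. This is slowly varying in $H$, so the last-visit decomposition again gives its inverse.

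*Step 2. Small clusters.* Let $\theta\ge H$, and let $B$ consist of groups of bounded diameter, at distances at least $\ell'/2$. By (9),

$$\varphi(\theta,B)=\mathbb E\,\varphi(\theta-H,B_H)+O(\beta^{-4}).\tag{A2}$$

Since $\ell'=\beta\sqrt H$, the groups evolve independently, except with probability smaller than any power of $1/\beta$.

With probability $1-O(\delta)$, an adjacent pair disappears and a connected triple leaves one walker. Moving the starting point of a walker by a bounded amount changes its law at time $H$ by $O(H^{-1/2})$ in total variation. Finally, $B_H$ is sparse except with probability $O(\ell^DH^{-D/2})=O(\beta^{-4})$.

*Step 3. The contact term.* Let $A$ be very sparse with $|A|\le k$, and let $x\in A$ and $y\sim x$. Put $A^\circ=A-x$ and $\varphi[Z]=\varphi(\theta,A^\circ\cup Z)$. Define

$$d_y=\mathcal R\varphi(A+y)=\varphi[\emptyset]-\varphi[x,y].$$

Subtracting the equations (6) for $A^\circ$ and $A+y$ gives

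$$\partial_\theta d_y+g\,d_y=j(A^\circ)-j(A+y)-\sum_Z\big(\varphi[Z]-\varphi[x,y]\big)+\text{remainder}.\tag{A3}$$

Here $Z$ runs over the pairs obtained from $\{x,y\}$ by one jump.

The remainder has $O(1)$ terms, of two kinds. Edges at the points of $A^\circ$ give differences $\varphi(A')-\varphi(A'+x+y)$, where $A'$ is $A^\circ$ with at most one point moved, removed or added. The operator $\mathcal B$ at $x$ gives differences $\varphi[y]-\varphi[x,y,z]$ with $z\sim x$, and similarly at $y$. By Step 2, all these terms are $O(\beta^{-4})$. Also $j(A^\circ)=O(\delta)$.

Again by Step 2, $\varphi[Z]-\varphi[x,y]$ equals, up to $O(\beta^{-4})$,

$$\mathbb E\big[\varphi(\theta-H,A^\circ_H\cup Z_H)-\varphi(\theta-H,A^\circ_H)\,;\ Z_H\ne\emptyset\big].$$

The pair $Z$ survives with probability $q(z)+O(\delta)$, where $z$ is its difference vector. Either end of the edge may jump, so by (A1) these probabilities add up, over $y$ and $Z$, to $2\gamma(1+o(1))$.

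Let $\varepsilon_k(\theta)$ be the supremum of $|\varphi-\Phi|$ over sparse sets of size at most $k$ and times in $[\theta-2H,\theta]$. For $\theta\ge2H$, integrating (A3) over $[\theta-1,\theta]$ gives

$$g\sum_{y\sim x}d_y=2\gamma\big[\Phi(A-x)-\Phi(A+x')+E\big]-\sum_{y\sim x}\langle j(A+y)\rangle,\qquad|E|\le2\varepsilon_{k+1}(\theta)+o(1).\tag{A4}$$

The angle brackets denote an exponentially weighted average over that unit interval.

*Step 4. Integration.* For $s>0$, let $e_k(s)$ be the largest upper limit of $\varepsilon_k(\theta)$ along times with $\gamma\lambda\theta\to s$. It is upper semicontinuous and at most $2K^{k+1}$. For sparse $A$, write

$$\varphi(\theta,A)=Q_\theta\varphi(0,\cdot)(A)+\int_0^\theta Q_{\theta-\theta'}(\mathcal B\varphi+j)(\theta',\cdot)(A)\,d\theta'.$$

By Step 1, no point disappears, with probability $1-o(1)$. Also $A_\theta$ is sparse with probability $1-o(1)$. So the first term tends to $\Phi(0,A)$ by (b).

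In the integral, non-independent sets contribute $O(\delta)$. On independent sets the integrand is $O(\delta+e^{-g\theta'/2})$. Hence times $\theta'<2H$, sets that are not very sparse, and sets outside the family in (c) contribute $o(1)$.

On the remaining sets we use (10), (A4), (c) and $g\lambda\to4$. The integrand divided by $\gamma\lambda$ is bounded, and it differs from the right side of (13) by at most $k\varepsilon_{k+1}+o(1)$. The reverse Fatou lemma gives

$$e_k(s)\le k\int_0^se_{k+1}(s_1)\,ds_1 .$$

Suppose that all $e_k$ vanish on $(0,s_0]$, which is vacuous for $s_0=0$. Iterating $n$ times gives

$$e_k(s)\le2K^{k+1}\binom{k+n-1}{n}\big(K(s-s_0)\big)^n.$$

This tends to zero when $s-s_0<1/K$. The step length is fixed, so all $e_k$ vanish on the whole range. Statements (i) and (ii) now follow from Step 2 and (A4). ∎

### B. Hypothesis (a) for $w$, $\phi$ and $\psi$

Here $D\ge3$, so $\theta\le C/\delta$. Write $\mathrm{Lip}\,G=\max_{x,\xi}|G^x-G|$. By Lemma 1, $P_\theta$ does not increase it. Let $G^e$ denote $G$ after flipping both ends of the edge $e$.

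**Lemma 4.** *Suppose that $e$ is empty or full, and that all other sites within distance one of $e$ are empty. Then*

$$|(P_\theta G)^e-P_\theta G|\le C(\delta+e^{-g'\theta})\,\mathrm{Lip}\,G.\tag{B1}$$

*Moreover, for the process started as in Section III,*

$$\mathrm{Var}\,G(\xi_\theta)\le C\delta V(\mathrm{Lip}\,G)^2.\tag{B2}$$

*Proof.* Take $e$ empty and add a pair of walkers on it. Their two facing clocks ring at total rate $g'$. The pair jumps, and other living walkers arrive within distance one of $e$, at bounded total rate. So, except with probability $C\delta+e^{-g'\theta}$, the pair dies before time $\theta$ and affects no other walker. Otherwise it changes at most two sites, by Lemma 1. This gives (B1).

For (B2), produce the initial state by placing a Poisson number of walkers on each site, in random order. Their mean $\mu$ is fixed by $e^{-2\mu}=\mathbb ES_x$, so $\mu=O(\delta)$. Then $\xi_\theta$ is a function of one Poisson process, whose points are the initial walkers and the created pairs, with their paths and clocks.

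We use the Poisson Poincaré inequality [14]. It states that the variance of a square-integrable functional is at most the integral, against the intensity, of the mean square change caused by adding one point. Initial walkers contribute at most $\mu V(\mathrm{Lip}\,G)^2$. By (5) and the first paragraph, a pair added at time $\theta'$ affects $\xi_\theta$ with probability at most $C\delta+e^{-g'(\theta-\theta')}$. Pairs have intensity $\delta DV$, so they contribute at most $C\delta V(\delta\theta+\delta)(\mathrm{Lip}\,G)^2$. ∎

Put $H_1=\delta^{-4/5}$ and $p=p_{H_1}$, so that $p_{\max}\le C\delta^{6/5}$. For $\mathbf x=(x_1,\dots,x_k)$ define the smoothed function

$$\bar\varphi(\theta,\mathbf x)=\sum_{y_1,\dots,y_k\ \text{distinct}}\ \prod_ip(y_i-x_i)\ \varphi(\theta,\{y_1,\dots,y_k\}).$$

**Lemma 5.** *Let $\varphi$ satisfy (6) and (7). Suppose that $\|\varphi\|_k\le C_k\delta^{-M}$, with $M$ independent of $k$. Suppose also that $|\varphi(0,\cdot)|$ and $|\bar\varphi|$ are uniformly at most $K^{k+1}+o(1)$ for up to $k$ points. Then $\limsup\|\varphi\|_k\le K^{k+1}$.*

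*Proof.* For $\theta\le2H_1$, use (9) from time zero. Otherwise use it over the last interval of length $2H_1$.

After the first half of this interval the surviving points are at least $\delta^{-1/4}$ apart, except with probability $O(\delta^{3D/20})$. In the second half they become adjacent with probability $O(\delta^{1/4})$. So $Q_{2H_1}\varphi$ is an average of values of $\bar\varphi$, up to $C_k\delta^{1/4}\|\varphi\|_k$. In both cases

$$\|\varphi\|_k\le K^{k+1}+o(1)+C_k\delta^{1/5}(1+\|\varphi\|_{k+2}).$$

Iterate this more than $5M$ times. ∎

*Lipschitz approximation.* Let $F_{\mathbf x}(\xi)$ be the smoothing of $A\mapsto\hat u_A$, and put $G_{\mathbf x}=\sum_zF_{\mathbf x+z}$. Call $\xi$ good if $\sum_yp(y-x)\xi_y\le3K\delta$ for every $x$, with $K$ from Lemma 2. By (5),

$$\mathbb E\exp\Big(\sum_yp(y-x)\xi_y/p_{\max}\Big)\le\exp(2K\delta/p_{\max}).$$

Hence $\xi_\theta$ fails to be good with probability at most $Ve^{-K\delta/p_{\max}}$. This is smaller than any power of $\delta$.

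On a good configuration, $\sum_yp(y-x)\hat u_y\le K_1=3K+1$. Removing a particle therefore changes $G_{\mathbf x}$ by at most $kK_1^{k-1}/\delta$, and leaves the configuration good. Any two good configurations are joined through their intersection by such moves. So $G_{\mathbf x}$ is Lipschitz on the good set, and it extends to a function $\tilde G_{\mathbf x}$ with

$$\mathrm{Lip}\,\tilde G_{\mathbf x}\le kK_1^{k-1}/\delta.\tag{B3}$$

The difference $G_{\mathbf x}-\tilde G_{\mathbf x}$ vanishes on the good set and is bounded by a power of $1/\delta$. Its moments are therefore smaller than any power of $\delta$. By the last bound in (5), it is negligible in all the expressions below.

We now check the hypotheses of Lemma 5. The initial bounds follow from (5) for $w$ and $\psi$. For $\phi$ they follow from (18), once $w$ has been bounded.

*The function $w$.* By (5), $\|w\|_k\le C_kV$. Replace $f(A\triangle B_z)$ by $\mathbb E\,\hat u_A\hat u_{B_z}$ in $\bar w$. The result is $\frac c{2V}\mathrm{Cov}(G_{\mathbf x},G_{\mathbf x'})$. By (B2) and (B3), its absolute value is at most $Ckl\,K_1^{k+l}+o(1)$.

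The replacement changes only terms in which the two sets share $i\ge1$ sites, each by at most $\delta^{-i}(K+1)^{k+l}$. For a given matching of $i$ pairs of points, the weights summed over $z$ total at most $p_{\max}^{i-1}$. So $i=1$ contributes at most $Ckl(K+1)^{k+l}$, and $i\ge2$ contributes $o(1)$.

*The function $\phi$.* By (3), $\phi(\theta,A)=\Lambda_1(\hat u_A)$, where $\theta$ is counted from $t_w$ and

$$\Lambda_1(G)=\mathrm{Cov}\Big(G(\xi_\theta),\sum_z\hat n_z(\xi_0)\Big)+\frac12\sum_z\mathbb E\big[\hat n_z\big((P_\theta G)^z-P_\theta G\big)(\xi_0)\big].$$

By (B2), the Cauchy–Schwarz inequality and $\mathbb E\hat n_z\le C\delta$, we have $|\Lambda_1(G)|\le C\delta V\,\mathrm{Lip}\,G$.

*The function $\psi$.* The parameter $h$ enters the double flip representation in three places. It changes the observable $\delta^{S_x}$ and the rates, with $\partial_h\ln\delta=1/\alpha$. It also multiplies the moments $\mathbb E\prod_{x\in A}S_x$ at $t_w$ by $(\alpha_h/\alpha)^{|A|}$, with $\partial_h\ln\alpha=c/2$.

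The change of observable contributes at most $|A|f(A)$ in absolute value. The other two contribute $\Lambda_2(\hat u_A)$, where

$$\begin{aligned}\Lambda_2(G)={}&-\frac c4\sum_z\mathbb E\big[\big((P_\theta G)^z-P_\theta G\big)(\xi_0)\big]\\&+\frac1\alpha\int_0^\theta d\theta'\sum_e\mathbb E\Big[\big(\delta\mathbf 1_{e\text{ empty}}-\delta^{-1}\mathbf 1_{e\text{ full}}\big)\big((P_{\theta-\theta'}G)^e-P_{\theta-\theta'}G\big)(\xi_{\theta'})\Big].\end{aligned}$$

By (5), an edge is full with probability $O(\delta^2)$, and each further particle near it costs another factor $O(\delta)$. Use (B1) when there is no such particle, and the bound $2\,\mathrm{Lip}\,G$ otherwise. Each edge then contributes at most $C\delta(\delta+e^{-g'(\theta-\theta')})\,\mathrm{Lip}\,G$ to the integrand. Hence $|\Lambda_2(G)|\le C\delta V\,\mathrm{Lip}\,G$.

For $i=1,2$, the last bound in (5) gives $|\Lambda_i(G)|\le\delta^{-M}\mathbb E|G(\xi_\theta)|$, with a fixed $M$. This is the rough bound required in Lemma 5. Finally, translation invariance and (B3) give

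$$|\Lambda_i(F_{\mathbf x})|=V^{-1}|\Lambda_i(G_{\mathbf x})|\le CkK_1^{k-1}+o(1).$$

Lemma 5 therefore gives (a) for $w$, $\phi$ and $\psi$, after enlarging $K$. ∎
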